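\documentclass[journal]{IEEEtran}
\usepackage{cite}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\renewcommand{\d}{\textnormal{d}}
\newcommand{\Pall}{\mathsf{P}^{\cap\textnormal{c}}}
\newcommand{\Pany}{\mathsf{P}^{\cup\textnormal{c}}}
\newcommand{\Pout}{\mathsf{P}^{\cap\textnormal{o}}}

\begin{document}

\title{A Double-Counting Proof of the Coverage Formula for Inter-cell Interference Coordination and Intra-cell Diversity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Zhang and Haenggi determined the coverage probability of a Poisson cellular network in which $K$ base stations coordinate and the user is served on $M$ resource blocks. This paper gives a short proof of their theorem for all values of the parameters. Under Rayleigh fading, the interference can be traded for an auxiliary shadowing variable at each base station. The formula then follows by computing the probability of one event in two ways, with and without the auxiliary shadowing. No generating functional, Laplace transform of the interference, or conditioning on the $K$-th path loss is needed. In addition, we show that the outage probability is an averaged $M$-th finite difference. This yields the diversity order $M$, with an explicit constant for every $K$.
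\end{abstract}

\section{Introduction}

\subsection{Motivation and Main Contributions}

A cellular user can be protected by muting its strongest interferers, which is inter-cell interference coordination (ICIC), or by serving it on several resource blocks (RBs), which is intra-cell diversity (ICD). For base stations (BSs) forming a Poisson point process (PPP), Zhang and Haenggi \cite{ZH} analyzed both schemes exactly. Their main theorem \cite[Thm.~3]{ZH} states that, under $K$-BS coordination, the signal-to-interference ratio (SIR) exceeds $\theta$ on all of $M$ RBs with probability
\[
\E\big[C_\kappa(\theta X,M)^{-K}\big].
\]
Here $X$ is the ratio of the smallest to the $K$-th smallest path loss, and $C_\kappa$ is expressed by a hypergeometric function. The principal consequence is that the outage probability is of order $\theta^M$ as $\theta\to0$, whatever the value of $K$.

The main contribution of this paper is a proof in which each part of the formula has an elementary meaning. The function $C_\kappa$ is the factor by which an auxiliary shadowing increases the apparent BS density. The exponent $K$ counts independent coin tosses, one for each of the $K$ strongest BSs. The Poisson assumption enters only through the textbook facts that are needed anyway to handle shadowing and thinning, and through the law of $X$. As a second contribution, we deduce the diversity order from the fundamental theorem of calculus.

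\subsection{Coverage, Diversity and Related Works}

The proof in \cite{ZH} is built on seven lemmas. It establishes an independence property, calculates the Laplace transform of the interference beyond a given path loss by the probability generating functional (PGFL), averages over the $K$-th path loss, and repeats the calculation for gamma fading. This extends the method of \cite{ABG} for $K=M=1$.

Shorter routes have since become available. For $K=1$, Haenggi \cite[Thm.~2]{Meta} obtains the formula from the PGFL of the relative distance process \cite[Lemma~1]{GH}, which is proved by conditioning on the serving distance and deconditioning. Muting is studied in the same framework in \cite{Cui}. For general $K$, the shortest route known to us uses the fact that the path losses beyond the $K$-th, normalized by the $K$-th, form a negative binomial process independent of $X$; see Pitman and Yor \cite[Lemma~24]{PY} and Ipsen, Maller and Resnick \cite[Thm.~3.1]{IMR}. The proof in \cite{IMR} has four steps: splitting the process at its $K$-th point, the beta--gamma independence, the Laplace functional of the conditional process, and an integration against the gamma density. Our Lemma~\ref{lem:count} replaces all four by one counting argument. Its statement can be derived from those works; it is the proof that we have not seen elsewhere.

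The individual ingredients are known. The product formula for Rayleigh fading is classical (see, \emph{e.g.}, \cite{KB,Meta}), as is reading such a product as the probability that none of a family of independent events occurs. That shadowing merely rescales the density is used in \cite{BKK,ZH}. The coin toss is the one that underlies the tier association probability in \cite[Lemma~1]{Jo}.

Regarding diversity, \cite{ZH} treats $M=1$ by repeated use of L'H\^opital's rule and $K=1$ by two combinatorial lemmas and Fa\`a di Bruno's formula. The general case is stated there with the proof omitted and the constant unspecified. Another approach to diversity goes through the moments of the interference-to-signal ratio \cite[Sec.~IV]{MISR}, \cite[Thm.~2]{GH}, and retransmissions with cooperating BSs are analyzed in \cite{NMH}. Our argument is an analytic counterpart of the alternating-sum identity \cite[Lemma~9]{ZH} and requires no moments of the interference.

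\subsection{Paper Organization}

Section~\ref{sec:model} sets up the model and the standard facts we use. Section~\ref{sec:main} proves the coverage theorem. Section~\ref{sec:asym} derives its asymptotic consequences, and Section~\ref{sec:concl} concludes.

\section{System Model, the Path Loss Process and the Coverage Probability}\label{sec:model}

\subsection{System Model}

We adopt the model of \cite{ZH}. The user is at the origin, and the BSs form a homogeneous PPP $\Phi\subset\R^2$ of intensity $\lambda$. The path loss exponent is $\alpha>2$, and $\delta\triangleq2/\alpha\in(0,1)$. The shadowing variables $S_x>0$ are iid with $\E[S^\delta]<\infty$. The values $\|x\|^\alpha/S_x$, $x\in\Phi$, in increasing order, form the path loss process $\Xi=\{\xi_1<\xi_2<\cdots\}$.

BS $1$ serves the user, and BSs $2,\dots,K$ are muted. A BS $i>K$ transmits on all $M$ RBs if $\chi_i=1$ and on none otherwise, where $\chi_i$ is Bernoulli with mean $1/\kappa$. The effective load $\kappa$ lies in $[1,K]$ in \cite{ZH}; here any $\kappa\ge1$ is allowed. The fading gains $h_i^m$ are exponential with unit mean. All the $\chi_i$ and $h_i^m$ are independent of each other and of $\Xi$.

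\begin{definition}[Coverage and outage]
For $\theta>0$, the event of coverage on RB $m$ is
\[
{\bf S}_{K,m}\triangleq\Big\{h_1^m\xi_1^{-1}>\theta\sum_{i>K}\chi_ih_i^m\xi_i^{-1}\Big\}.
\]
The joint coverage probability is $\Pall_{K,M}\triangleq\P(\bigcap_{m=1}^M{\bf S}_{K,m})$. With selection combining, the coverage probability is $\Pany_{K,M}\triangleq\P(\bigcup_{m=1}^M{\bf S}_{K,m})$, and the outage probability is $\Pout_{K,M}\triangleq1-\Pany_{K,M}$.
\end{definition}

\subsection{The Path Loss Process}

We say that a PPP on $(0,\infty)$ has \emph{rate} $c$ if its mean number of points in $(0,r]$ is $cr^\delta$. We use the following forms of the marking, mapping and coloring theorems \cite[Chs.~2 and~5]{Kingman}.

\emph{Displacement.} Give the points $\xi_i$ of a PPP of rate $c$ iid marks $(D_i,L_i)$, where $D>0$, $\E[D^{-\delta}]<\infty$ and $L\in\{0,1\}$. Then the sets $\{D_i\xi_i:L_i=\ell\}$, $\ell=0,1$, are independent PPPs. Since $D\xi\le r$ means $\xi\le r/D$, their rates are $c\,\E[D^{-\delta}\mathsf{1}_{\{L=\ell\}}]$.

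\emph{Coloring.} The union of two independent PPPs of rates $a$ and $b$ is a PPP of rate $a+b$. Given the union, its points belong to the first process independently, each with probability $a/(a+b)$.

The process $\{\|x\|^\alpha:x\in\Phi\}$ has rate $\lambda\pi$. Displacement with $D=1/S$ thus shows that $\Xi$ is a PPP of rate $c=\lambda\pi\E[S^\delta]$.

For iid unit exponentials $e_0,e_1,\dots$ and constants $a_i\ge0$,
\begin{equation}
\P\Big(e_0>\sum_{i\ge1}a_ie_i\Big)=\E\prod_{i\ge1}\exp(-a_ie_i)=\prod_{i\ge1}\frac1{1+a_i}.
\label{eq:exp}
\end{equation}
This identity also gives the law of $X\triangleq\xi_1/\xi_K$. The points $c\xi_i^\delta$ form a standard Poisson process, so $X^\delta=e_0/(e_0+\dots+e_{K-1})$ in terms of its gaps. Taking $a_i=x^\delta/(1-x^\delta)$ for $i<K$ and $a_i=0$ otherwise yields
\begin{equation}
\P(X>x)=(1-x^\delta)^{K-1},\quad 0<x<1.
\label{eq:X}
\end{equation}
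In particular, the law of $X$ is the same for every rate $c$.

\section{Coverage with ICIC and ICD}\label{sec:main}

\subsection{Interference as Auxiliary Shadowing}

Let $W,W_1,W_2,\dots$ be iid on $(0,\infty]$, independent of $\Xi$, with
\begin{equation}
\P(W\ge w)=g(w)\triangleq1-\frac1\kappa+\frac{1}{\kappa(1+w)^{M}},\quad w\ge0.
\label{eq:g}
\end{equation}
Define
\[
Y\triangleq\inf_{i>K}\frac{W_i\xi_i}{\xi_K},\qquad
C(s)\triangleq\E\big[\max\{1,s/W\}^\delta\big].
\]
The moment $C(s)$ is finite because $\delta<1$ and $W$ has the bounded density $-g'$ on $(0,\infty)$. The first lemma replaces the sum over the interferers by the infimum $Y$.

\begin{lemma}\label{lem:min}
$\Pall_{K,M}=\P(Y\ge\theta X)$.
\end{lemma}

\begin{IEEEproof}
Given $\Xi$ and the $\chi_i$, the $M$ coverage events are independent. By \eqref{eq:exp}, they all occur with probability $\prod_{i>K}(1+\chi_i\theta\xi_1/\xi_i)^{-M}$. Averaging over the $\chi_i$ gives
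\[
\prod_{i>K}g(\theta\xi_1/\xi_i)=\P\big(W_i\xi_i\ge\theta\xi_1\ \forall i>K\,\big|\,\Xi\big),
\]
and the event on the right is $\{Y\ge\theta X\}$.
\end{IEEEproof}

The second lemma is the core of the proof.

\begin{lemma}\label{lem:count}
$Y$ is independent of $X$, and $\P(Y\ge s)=C(s)^{-K}$ for all $s>0$.
\end{lemma}

\begin{IEEEproof}
Fix $s>0$ and a Borel set $B$. Move each point $\xi_i$ to
\[
\xi_i'\triangleq\xi_i\min\{1,W_i/s\}\le\xi_i,
\]
and call it \emph{fixed} if it stays in place, that is, if $W_i\ge s$. Let $A$ be the event that the $K$ smallest points of $\Xi'\triangleq\{\xi_i'\}$ are all fixed and the ratio of the first of them to the last lies in $B$. We compute $\P(A)$ twice.

\emph{After the move.} By displacement, the fixed and the moved points form independent PPPs. The first has rate $c\,g(s)$, and the two rates add up to $c\,C(s)$. By coloring, given $\Xi'$, its points are fixed independently with probability $g(s)/C(s)$. Since \eqref{eq:X} holds for every rate,
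\begin{equation}
\P(A)=\Big(\frac{g(s)}{C(s)}\Big)^K\,\P(X\in B).
\label{eq:after}
\end{equation}

\emph{Before the move.} Almost surely $\Xi'$ has no ties. No point moves to the right, so if the $K$ smallest points of $\Xi'$ are fixed, they must be $\xi_1,\dots,\xi_K$. Hence $A$ occurs iff these $K$ points are fixed, $X\in B$, and $\xi_i'\ge\xi_K$ for all $i>K$. Since $\xi_i>\xi_K$ for $i>K$, the last condition says that $Y\ge s$. As $(X,Y)$ is independent of $W_1,\dots,W_K$,
\begin{equation}
\P(A)=g(s)^K\,\P(X\in B,\,Y\ge s).
\label{eq:before}
\end{equation}

Equating \eqref{eq:after} and \eqref{eq:before} and canceling $g(s)^K>0$ gives
\[
\P(X\in B,\,Y\ge s)=\P(X\in B)\,C(s)^{-K},
\]
which proves both claims.
\end{IEEEproof}

\subsection{The General Coverage Expression}

The two lemmas give \cite[Thm.~3]{ZH}, together with its companions for $M=1$ and $K=1$ \cite[Thms.~1 and~2]{ZH}. We write $(x)_n\triangleq x(x+1)\cdots(x+n-1)$.

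\begin{theorem}[$K$-BS coordination over $M$ RBs]\label{thm:main}
Let
\[
C_\kappa(s,m)\triangleq1-\frac1\kappa+\frac1\kappa\,{}_2F_1(m,-\delta;1-\delta;-s).
\]
For all $K,M\in\N$, $\kappa\ge1$ and $\theta>0$,
\begin{equation}
\Pall_{K,M}=\E\big[C_\kappa(\theta X,M)^{-K}\big].
\label{eq:main}
\end{equation}
That is, $\Pall_{1,M}=1/C_\kappa(\theta,M)$ and, for $K>1$,
\begin{equation}
\Pall_{K,M}=(K-1)\int_0^1\frac{(1-x^\delta)^{K-2}\,\delta x^{\delta-1}}{C_\kappa(\theta x,M)^K}\,\d x.
\label{eq:integral}
\end{equation}
\end{theorem}

\begin{IEEEproof}
By Lemmas~\ref{lem:min} and~\ref{lem:count}, $\Pall_{K,M}=\E[C(\theta X)^{-K}]$, and the law of $X$ is \eqref{eq:X}. It remains to check that $C(s)=C_\kappa(s,M)$. Separating the cases $W\ge s$ and $W=sy<s$,
\[
C(s)=g(s)-s\int_0^1y^{-\delta}g'(sy)\,\d y.
\]
For $s<1$ we may insert the power series of $g$ and integrate term by term. This multiplies its $n$-th coefficient by
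\begin{equation}
1-\frac{n}{n-\delta}=\frac{-\delta}{n-\delta}=\frac{(-\delta)_n}{(1-\delta)_n}.
\label{eq:coef}
\end{equation}
So constants are unchanged, and the binomial series $(1+s)^{-M}=\sum_{n\ge0}(M)_n(-s)^n/n!$ becomes the series that defines ${}_2F_1(M,-\delta;1-\delta;-s)$. Both $C(s)$ and $C_\kappa(s,M)$ are analytic on $(0,\infty)$, so they agree for all $s>0$.
\end{IEEEproof}

The RBs are exchangeable and $C_\kappa(s,0)=1$, so inclusion--exclusion gives the result for selection combining.

\begin{corollary}[$M$-RB selection combining]\label{cor:sc}
For all $K,M\in\N$,
\begin{equation}
\Pout_{K,M}=\E\sum_{m=0}^M(-1)^m\binom Mm C_\kappa(\theta X,m)^{-K}.
\label{eq:out}
\end{equation}
\end{corollary}

\begin{remark}
Lemma~\ref{lem:count} uses nothing about the positive variable $W$ except $g(s)>0$ and $C(s)<\infty$. For example, if RB $m$ has its own threshold $\theta_m$, replace $(1+w)^M$ in \eqref{eq:g} by $\prod_m(1+\theta_mw)$. The joint coverage probability is then $\E[C(X)^{-K}]$.
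\end{remark}

\section{ICIC and ICD in the Asymptotic Regimes}\label{sec:asym}

\subsection{The High-Reliability Regime}

The sum in \eqref{eq:out} is an $M$-th finite difference with step $\theta X$, which explains why it is of order $\theta^M$.

\begin{proposition}\label{prop:div}
For all $K,M\in\N$, $\Pout_{K,M}\sim a(K,M)\theta^M$ as $\theta\to0$, where
\begin{multline*}
a(K,M)=\frac{(K-1)!}{(1+M/\delta)_{K-1}}\\
\times\frac{\d^M}{\d z^M}\Big(1-\frac1\kappa+\frac1\kappa\,{}_1F_1(-\delta;1-\delta;z)\Big)^{-K}\Big|_{z=0}>0.
\end{multline*}
\end{proposition}

\begin{IEEEproof}
Let
\[
F(s,z)\triangleq1-\frac1\kappa\sum_{n\ge1}\frac{\delta}{n-\delta}\,\frac{z(z-s)\cdots(z-(n-1)s)}{n!}.
\]
For complex $s,z$ of modulus at most $\rho<1$, the last fraction has modulus at most $\rho^n$. Thus $F$ is analytic near the origin, and so is $G\triangleq F^{-K}$, because $F(0,0)=1$. By \eqref{eq:coef}, for small arguments,
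\begin{align*}
F(s,-ms)&=C_\kappa(s,m),\\
F(0,z)&=1-\tfrac1\kappa+\tfrac1\kappa\,{}_1F_1(-\delta;1-\delta;z).
\end{align*}
Applying the fundamental theorem of calculus $M$ times in the variable $z$,
\begin{multline*}
\sum_{m=0}^M(-1)^m\binom Mm G(s,-ms)\\
=s^M\int_{[0,1]^M}\partial_z^MG\big(s,-s(t_1+\dots+t_M)\big)\,\d t.
\end{multline*}
Put $s=\theta X$. Since $X\le1$, the integral tends to $\partial_z^MG(0,0)$ uniformly in $X$ as $\theta\to0$. Hence \eqref{eq:out} gives
\[
\theta^{-M}\Pout_{K,M}\to\E[X^M]\,\partial_z^MG(0,0).
\]
By \eqref{eq:X} and the beta integral, $\E[X^M]=(K-1)!/(1+M/\delta)_{K-1}$. Finally, $F(0,z)=1-u(z)$, where $u(0)=0$ and all other Taylor coefficients of $u$ are positive. Therefore every coefficient of $G(0,z)=\sum_{j\ge0}(K)_j\,u(z)^j/j!$ is positive.
\end{IEEEproof}

This proves \cite[Prop.~5]{ZH} and identifies its constant. The case $K=\kappa=1$ is \cite[Prop.~3]{ZH}. For $M=1$ the derivative equals $K\delta/(\kappa(1-\delta))$, which gives \cite[Prop.~1]{ZH}.

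\subsection{The High Spectral Efficiency Regime}

The opposite limit can be read from the definition of $C$ as a moment. For $K>1$, the passage to the limit follows \cite{ZH}.

\begin{proposition}\label{prop:tail}
As $\theta\to\infty$, $\Pall_{K,M}\sim b(K,M)\theta^{-\delta}$, where
\begin{align*}
b(1,M)&=\frac{\kappa\,\Gamma(M)}{\Gamma(1-\delta)\Gamma(M+\delta)},\\
b(K,M)&=(K-1)\int_0^\infty\frac{\delta s^{\delta-1}}{C_\kappa(s,M)^K}\,\d s,\quad K>1.
\end{align*}
\end{proposition}

\begin{IEEEproof}
As $s\to\infty$, $s^{-\delta}C(s)=\E[\max\{1/s,1/W\}^\delta]$ decreases to
\[
\E[W^{-\delta}]=\frac M\kappa\int_0^\infty\frac{w^{-\delta}\,\d w}{(1+w)^{M+1}}=\frac1{b(1,M)}.
\]
This settles $K=1$ and, as $C\ge1$, shows that $b(K,M)$ is finite for $K>1$. In that case, substitute $s=\theta x$ in \eqref{eq:integral}. Then $\theta^\delta\Pall_{K,M}$ is the integral defining $b(K,M)$ with the extra factor $(1-(s/\theta)^\delta)^{K-2}\mathsf{1}_{\{s<\theta\}}$. This factor increases to $1$, and monotone convergence applies.
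\end{IEEEproof}

Taking $M=1$ gives \cite[Prop.~2]{ZH}. Taking $K=\kappa=1$ and using inclusion--exclusion gives \cite[Prop.~4]{ZH}.

\section{Conclusions}\label{sec:concl}

This paper derives the coverage theorem of Zhang and Haenggi from two descriptions of a single event: that the $K$ strongest BSs under an auxiliary shadowing are all unaffected by it. The comparison gives at once the independence property and the $K$-th power that earlier proofs obtain by separate calculations, and it exhibits the hypergeometric function as a $\delta$-th moment of that shadowing. The diversity gain of ICD then follows because inclusion--exclusion over $M$ RBs is an $M$-th finite difference, in which ICIC changes only the constant.

\end{document}
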